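\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in,a4paper]{geometry}
\newcommand{\cD}{\mathcal D}
\newcommand{\bL}{\mathbf L}
\newcommand{\wt}{\operatorname{wt}}

\title{The Gardner method without B\"acklund transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gardner method obtains a generating symmetry of an integrable equation from the superposition principle for its B\"acklund transformations. We determine the range of this construction in an infinite family of multicomponent systems that contains KdV, Camassa-Holm and a form of sine-Gordon. Every member has commuting generating symmetries and an infinite hierarchy, obtainable without B\"acklund transformations. We prove that, outside five classical cases, the transformations required by the original method do not exist: every B\"acklund transformation close to the identity, of any finite rank and order and with any change of independent variables, is a point transformation. The simplest example is Ito's coupled KdV system, which has no other B\"acklund transformations at all. This answers the question of Rasin and Schiff whether a hierarchy can be accessible to one method of construction but not to another.
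\end{abstract}

\section{Introduction}

In 1968 Miura, Gardner and Kruskal found the conservation laws of the Korteweg-de Vries (KdV) equation by expanding the solution of a Riccati equation in a parameter \cite{MGK}. Rasin and Schiff gave the counterpart of this idea for symmetries \cite{RS}. They composed two B\"acklund transformations (BTs) with nearby parameters. The result is close to the identity, and its first order term is a \emph{generating symmetry}, whose expansion yields a hierarchy of local symmetries. They carried this out for the KdV, Camassa-Holm (CH) and sine-Gordon (SG) equations, proved commutativity, and found the same hierarchies as Lenard recursion gives. They ended by asking for examples in which a hierarchy can be constructed by one method but not by another, noting that this might be hard to verify.

The method has since been applied to further equations \cite{RSCH,RSB}, and more generating symmetries of KdV have been found \cite{RS4}. Rasin \cite{Ra} proposed computing generating symmetries directly from a Lax pair, in part because a superposition principle may not be available. Whether an integrable equation can really lack the required BTs has, to our knowledge, remained open. The nonexistence theorems for BTs that we know in the integrable setting concern pairs of different equations, as in \cite{IM}.

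A natural place to look is among the systems associated with an energy dependent Schr\"odinger operator. These include Ito's system \cite{Ito} and the multi-Hamiltonian systems of Antonowicz and Fordy \cite{AF1,AF2}. Their hierarchies are well understood \cite{MS,CLZ,BKM}. However, Chen, Liu and Zhang \cite{CLZ} observed that the familiar solution methods seem to apply to only a few of them.

This paper settles the question for a family of such systems, with any number of components. The generating symmetry exists for all of them. \emph{BTs with a spectral parameter exist only when the potential, as a function of that parameter, has a single pole, of order at most two.} This leaves five equations, three of which correspond to the examples of \cite{RS}. For all the others we classify the BTs and show that their superposition yields only point symmetries. So the Gardner method, once freed from BTs, is strictly stronger than its original form, and Lenard recursion succeeds where the original form cannot.

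The paper is arranged as follows. Section 2 presents the systems and their generating symmetries. Its formulas are essentially known, and short proofs are included for completeness. The new result is stated in section 3. In section 4 we construct an invariant of BTs, and in section 5 we use it to prove the result. Section 6 contains comments and open questions.

\section{Gardner method for multicomponent systems}

\subsection{The systems}

Fix $N\ge1$ and a nonzero polynomial $m(\lambda)=\sum_{j=0}^Nm_j\lambda^j$ with constant coefficients. Let $k$ be its degree and $p=N-k$. Denote its distinct roots by $\lambda_i$ and their multiplicities by $k_i$. We consider
\begin{equation}
\sigma_t=(\lambda+\phi)\sigma_x+2\phi_x\sigma-\tfrac12m\phi_{xxx},
\qquad \sigma(\lambda)=\sum_{j=0}^N\sigma_j(x,t)\lambda^j, \label{sys}
\end{equation}
with one of the normalizations
\begin{align}
\sigma_N&=1, & \sigma_{N-1}&=-2\phi+\tfrac12m_N\phi_{xx}, \label{n1}\\
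\sigma_N&=0, & \sigma_{N-1}&=1+\tfrac12m_N\phi_{xx}. \label{n0}
\end{align}
In case (\ref{n0}) we require $m$ to have $N$ distinct roots. The coefficient of $\lambda^N$ in (\ref{sys}) is then an identity. The other coefficients give $N$ equations for the $N$ unknowns $\phi,\sigma_0,\dots,\sigma_{N-2}$. They are the compatibility conditions of
\begin{equation}
\psi_{xx}=U\psi,\qquad \psi_t=B\psi_x-\tfrac12B_x\psi,\qquad U=\frac{\sigma}{m},\quad B=\lambda+\phi. \label{lax}
\end{equation}

We call the system \emph{exceptional} if $U$ has only one pole on the Riemann sphere of $\lambda$, and this pole has order at most two. Up to rescalings and shifts there are five exceptional systems:
\begin{center}
\begin{tabular}{cccl}
$\sigma_N$ & $N$ & $m$ & equation\\ \hline
1&1&$1$&KdV, $\phi_t=\frac14\phi_{xxx}+3\phi\phi_x$\\
1&2&$1$&Kaup-Boussinesq\\
1&1&$\lambda$&CH\\
1&2&$\lambda^2$&two-component CH\\
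0&1&$\lambda$&short wave limit of CH
\end{tabular}
\end{center}
The last is a form of SG: with $\sigma_0=w^2$ and $dy=w(dx+\phi\,dt)$ it becomes $(\ln w)_{yt}=4\sinh\ln w$. All five are known to have BTs depending on a parameter, the last in its SG form \cite{WE,LMZ,RSCH,LT,RS}.

The simplest nonexceptional system has $\sigma_N=1$, $N=2$, $m=\lambda$. Writing $\sigma_0=-w^2$, it is Ito's system
\begin{equation}
\phi_t=\tfrac14\phi_{xxx}+3\phi\phi_x+ww_x,\qquad w_t=(\phi w)_x. \label{ito}
\end{equation}
Every system with $N\ge3$ is nonexceptional.

\subsection{The generating symmetry}

The flows below appear, in other notation, in \cite{MS,BKM}. Write $D$ for the total $x$-derivative, $\{f,g\}=fg_x-f_xg$, and
\[
J(\lambda)=\sigma_x+2\sigma D-\tfrac12mD^3=\sum_{j=0}^N\lambda^jJ_j .
\]
The function $v=\psi_x/\psi$ satisfies
\begin{equation}
v_x=U-v^2,\qquad v_t=\left(Bv-\tfrac12B_x\right)_x. \label{ric}
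\end{equation}
Take two distinct solutions at $\lambda=\alpha$, where $m(\alpha)\neq0$. As in \cite{RS}, put
\[
Q(\alpha)=\frac1{v_\alpha^{(1)}-v_\alpha^{(2)}} .
\]
From (\ref{ric}) we get $Q_x=(v_\alpha^{(1)}+v_\alpha^{(2)})Q$, and then
\begin{equation}
Q_t=\{B(\alpha),Q\},\qquad 2QQ_{xx}-Q_x^2-4U(\alpha)Q^2+1=0. \label{gd}
\end{equation}
Differentiating the second relation gives $J(\alpha)Q=0$. The generating symmetry is
\begin{equation}
\delta_\alpha\phi=-Q(\alpha)_x,\qquad \delta_\alpha\sigma(\lambda)=\frac{J(\lambda)Q(\alpha)}{\lambda-\alpha}. \label{gs}
\end{equation}
The second expression is a polynomial in $\lambda$ of degree less than $N$. Its coefficient of $\lambda^{N-1}$ is $J_NQ$, as (\ref{n1}) and (\ref{n0}) require.

To see that (\ref{gs}) is a symmetry, associate with a function $f$ the variation $\delta v=(fv-\frac12f_x)_x$. It changes $U=v_x+v^2$ by $J(\lambda)f/m$. If $\delta,\delta'$ are associated with $f,g$, direct calculation shows that $[\delta,\delta']$ is associated with
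\begin{equation}
Z=\delta g-\delta'f-\{f,g\}. \label{Z}
\end{equation}
Now $\delta_\alpha$ is associated with $Q(\alpha)/(\lambda-\alpha)$, which also defines its action on $v$, and $\partial_t$ is associated with $B$. For this pair (\ref{gd}) gives
\[
Z=-Q_x+\frac{\{B(\lambda)-B(\alpha),Q\}}{\lambda-\alpha}=0,
\]
as required.

Let $\zeta$ be a local parameter at a pole of $U$, so that $U=\zeta^{-\ell}(u+O(\zeta))$. The first equation in (\ref{ric}) has two formal solutions $v=\pm\zeta^{-\ell/2}(\sqrt u+\cdots)$ in powers of $\zeta^{1/2}$, with local coefficients. They also satisfy the second equation. Indeed, the difference $e$ of its two sides satisfies $e_x+2ve=0$, and so can have no lowest order term. Using these solutions,
\[
Q=\zeta^{\ell/2}\sum_{n\ge0}Q_n\zeta^n ,
\]
where the $Q_n$ are found recursively from (\ref{gd}). Expansion of (\ref{gs}) gives local symmetries with $\delta\phi=-Q_{n,x}$.

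Their orders are unbounded. To see this, linearize (\ref{gd}) with respect to $\sigma_0$ at a generic constant solution. This gives
\[
\delta Q=-\frac1{4mU^{3/2}}\sum_{n\ge0}(4U)^{-n}D^{2n}\delta\sigma_0 ,
\]
in which every even derivative occurs.

\subsection{Algebra of the symmetries and Lenard recursion}

The action of $\delta_\alpha$ on $v_\beta^{(1)},v_\beta^{(2)}$ gives
\[
\delta_\alpha Q(\beta)=\frac{\{Q(\alpha),Q(\beta)\}}{\beta-\alpha}=\delta_\beta Q(\alpha).
\]
Hence $[\delta_\alpha,\delta_\beta]\phi=0$. Substituting in (\ref{Z}) gives $Z=0$, so $[\delta_\alpha,\delta_\beta]\sigma=0$ as well. For formal series, this action on $v_\beta$ agrees with the action on its local coefficients, since the difference again satisfies $e_x+2v_\beta e=0$. Thus all the local symmetries commute.

Finally, (\ref{gs}) implies
\[
\lambda\,\delta_\alpha\sigma+J(\lambda)D^{-1}\delta_\alpha\phi=\alpha\,\delta_\alpha\sigma .
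\]
The left side is the Lenard recursion operator of \cite{AF1,AF2} applied to $\delta_\alpha$. So recursion produces the same hierarchies. No BT has been used in this section.

\section{B\"acklund transformations}

We work locally in the complex analytic category, which includes real analytic transformations by complexification. Each equation of (\ref{sys}) can be solved for one leading derivative: $\sigma_{j,t}$ for $j\le N-2$, and $\phi_t$ or $\phi_{xxt}$ according as $m_N=0$ or not. There are no integrability conditions. The \emph{internal coordinates} of the system are $x$, $t$, the unknowns, and those derivatives that are not determined by the equations.

We use the standard general definition of a BT \cite{KV}. A \emph{covering of finite rank} adds finitely many pseudopotentials. Their $x$- and $t$-derivatives are prescribed analytic functions of the pseudopotentials and of finitely many internal coordinates, and are compatible by virtue of (\ref{sys}). A \emph{B\"acklund transformation} is such a covering, together with functions $\tilde x,\tilde t,\tilde\phi,\tilde\sigma_j$ on it, such that
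\begin{itemize}
\item $\tilde x_x\tilde t_t-\tilde x_t\tilde t_x\ne0$, and $\tilde\phi,\tilde\sigma$ satisfy the same system in the variables $\tilde x,\tilde t$;
\item the internal coordinates of the new solution, with finitely many further functions, are coordinates on the covering.
\end{itemize}
In other words, each of the two solutions determines the other up to finitely many constants of integration. There is no bound on the number of pseudopotentials or on the order of the derivatives. Inverses and compositions of BTs are BTs. Below, a \emph{constant} is a function annihilated by both total derivatives.

\medskip\noindent
\textbf{Theorem.} \emph{Suppose that (\ref{sys}) is not exceptional.}

\emph{(i) Every BT with $\tilde t_x=0$ is a point transformation
\begin{equation}
\begin{gathered}
\tilde x=ax+x_0,\qquad \tilde t=\frac ar\,t+t_0,\qquad
\tilde\phi=r\Big(\phi+h-\frac{x_{0,t}}a\Big),\\
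\tilde\sigma\big(r(\lambda-h)\big)=r^ka^{-2}\sigma(\lambda).
\end{gathered}\label{pt}
\end{equation}
Here $a,r,h,t_0$ are constants, $x_{0,x}=0$, and $m(r(\lambda-h))=r^km(\lambda)$. In case (\ref{n1}), $r^pa^2=1$ and $x_{0,t}=\frac12(N+2)ah$. In case (\ref{n0}), $r=a^2$.}

\emph{(ii) If a BT has $\tilde t_x\neq0$, then $\tilde t_t=(\phi+\lambda_i)\tilde t_x$ for a root $\lambda_i$ of $m$ of multiplicity exactly $p+2$. Two such BTs with the same root, defined over a common open set, differ by a point transformation.}

\medskip
Thus there are only finitely many BTs modulo point transformations. For Ito's system (\ref{ito}) alternative (ii) cannot occur, and the only BTs are translations, scalings and the sign change of $w$.

Consider now a family of BTs that tends to the identity as $\epsilon\to0$, such as the double BT with parameters $\alpha,\alpha+\epsilon$ used in \cite{RS}. Since $\tilde t_x\to0$ and $\tilde t_t\to1$, alternative (ii) is impossible for small $\epsilon$. The family therefore has the form (\ref{pt}), and its derivative at $\epsilon=0$ is a point symmetry. \emph{For every nonexceptional system, superposition of BTs gives only point symmetries, whereas (\ref{gs}) and Lenard recursion give commuting symmetries of arbitrarily high order.} This answers the question of \cite{RS}.

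\section{The determinant of the linearization}

We show that a BT preserves the determinant of the linearized system, and extract a commutative invariant from it. The principal part of such determinants was studied by Sato and Kashiwara \cite{SK}. We also need some lower order terms, in the spirit of the symmetry approach to classification \cite{MSS}.

Fix a BT. Let $E$ be the field of germs of meromorphic functions on the covering, each depending on finitely many coordinates. Let $\cD=E[D,D_t]$ be the ring of total differential operators. It is also generated by the new total derivatives $\tilde D,\tilde D_t$.

We use some standard facts on Ore localization \cite{GW}. The ring $\cD$ has a skew field of fractions $\mathcal K$. Inverting only the nonzero elements of $E[D]$ gives the Euclidean ring $\cD_F=F[D_t]$, where $F=E(D)$ is a skew field. This localization is exact on modules. It kills every element annihilated by a nonzero operator in $E[D]$, and hence every module of finite dimension over $E$.

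By $\det$ we mean the Dieudonn\'e determinant \cite{Di} over $\mathcal K$. It takes values in the abelian group $\mathcal K^\times/[\mathcal K^\times,\mathcal K^\times]$. It is multiplicative, is unchanged when a left multiple of one row is added to another, and on block triangular matrices is the product of the determinants of the diagonal blocks.

\subsection{The linearized system}

Put
\[
L=D_t-\phi D-2\phi_x,\qquad \Lambda=LD^{-1},\qquad P=\sum_{j=0}^N\Lambda^jJ_j\in\cD_F .
\]
The linearization of (\ref{sys}) is $(L-\lambda D)\delta\sigma=J(\lambda)\delta\phi$, that is,
\begin{equation}
L\,\delta\sigma_j-D\,\delta\sigma_{j-1}=J_j\,\delta\phi,\qquad j=0,\dots,N-1. \label{lin}
\end{equation}
Here $\delta\sigma_{-1}=0$, and $\delta\sigma_{N-1}=(\frac12m_ND^2-2\sigma_N)\delta\phi=-D^{-1}J_N\delta\phi$. Let $\bL$ be the $N\times N$ matrix over $\cD$ of this system.

The equations with $j=N-1,\dots,1$ successively eliminate $\delta\sigma_{N-2},\dots,\delta\sigma_0$, each with pivot $-D$. The remaining equation is $P\,\delta\phi=0$. Therefore
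\begin{equation}
\det\bL=\pm D^{N-1}P. \label{detL}
\end{equation}
The same holds for the matrix $\tilde\bL$ of the new solution.

\subsection{Invariance of the determinant}

We now prove that
\begin{equation}
\det\tilde\bL=\kappa_0\det\bL\qquad\text{for some }\kappa_0\in F^\times. \label{inv}
\end{equation}

For $f\in E$ let $\omega_f=df-f_x\,dx-f_t\,dt$. These forms span the space $\Omega$ of one-forms that vanish on $D$ and $D_t$. Lie differentiation makes $\Omega$ a left $\cD$-module, with $D\omega_f=\omega_{f_x}$ and $D_t\omega_f=\omega_{f_t}$. This module does not depend on the choice of independent variables.

Let $M$ be the submodule generated by $\omega_\phi,\omega_{\sigma_0},\dots,\omega_{\sigma_{N-2}}$. These generators satisfy (\ref{lin}). There are no further relations, because (\ref{lin}) reduces any element of $M$ to a combination of the forms of internal coordinates, and those forms are independent. So $M\cong\cD^N/\cD^N\bL$. Also $\Omega/M$ is finite dimensional, being spanned by the forms of the pseudopotentials.

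In the same way the forms
\begin{equation}
\tilde\omega_f=\omega_f-(\tilde Df)\,\omega_{\tilde x}-(\tilde D_tf)\,\omega_{\tilde t} \label{om}
\end{equation}
of the new unknowns generate a submodule $\tilde M\cong\cD^N/\cD^N\tilde\bL$ of finite codimension. After localization $M$, $\Omega$ and $\tilde M$ become the same module $W$. Thus $\bL$ and $\tilde\bL$ both present $W$ over $\cD_F$. By the elimination above, $W$ is generated by $\omega_\phi$, whose annihilator is $\cD_FP$.

For a $\cD_F$-module $W'$ of finite dimension over $F$, let $A$ be the matrix of $D_t$ in a basis, and put $\Delta(W')=\det(D_t-A)$. A change of basis conjugates $D_t-A$ by a matrix over $F$, so $\Delta$ is well defined. It is multiplicative in short exact sequences. A companion matrix shows that $\Delta(\cD_F/\cD_Fq)=\pm q$ for monic $q$.

Euclid's algorithm brings $\bL$ to triangular form by row operations over $\cD_F$. If the diagonal entries are $q_1,\dots,q_N$, then $W$ has a filtration with quotients $\cD_F/\cD_Fq_i$. Hence $\det\bL$ equals $\Delta(W)$ up to a factor in $F^\times$. The same is true of $\det\tilde\bL$, and (\ref{inv}) follows.

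\subsection{Truncated symbols}

Fix $s\ge1$ and give the monomial $\xi^i\tau^j$ the weight $i+sj$. Write $g\simeq_sg'$ if $\wt(g-g')\le\wt g-1$. The classes of nonzero rational functions of $\xi,\tau$ form an abelian group under multiplication.

The symbol of $\sum a_{ij}D^iD_t^j$ is $\sum a_{ij}\xi^i\tau^j$. By the Leibniz rule, the symbol of a product differs from the product of the symbols by terms whose weight is lower by at least $1$. So the class of the symbol is multiplicative on $\cD\setminus\{0\}$. It extends to a homomorphism on $\mathcal K^\times$, and is therefore defined on determinants. For elements of $\cD_F$ it is computed by expanding in decreasing powers of $D$. In particular $\kappa_0$ has class $e_0\xi^n$, with $e_0\in E^\times$ and $n\in\mathbb Z$ independent of $s$.

In symbols we use the abbreviation $\lambda=\tau/\xi-\phi$, which has weight $s-1$. Then $\Lambda$ has class $\lambda$, and $\Lambda^jJ_j$ has class $\lambda^j(2\sigma_j\xi-\frac12m_j\xi^3)$. The terms of highest weight cannot cancel between different $j$. So by (\ref{detL}), $\det\bL$ has class $\pm2\chi$, where
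\[
\chi=\xi^N\left(\sigma(\lambda)-\tfrac14m(\lambda)\xi^2\right).
\]

Let $\tilde\xi,\tilde\tau$ be the symbols of $\tilde D,\tilde D_t$, which are linear forms in $\xi,\tau$. The change of variables preserves weights when $s=1$. If $\tilde t_x=0$ it does so for all $s\ge1$, since $\tilde\xi$ is then proportional to $\xi$. In these cases the class of an operator can be computed in the new variables and then converted by substitution. Absorbing a sign into $e_0$, (\ref{inv}) becomes
\begin{equation}
\tilde\chi(\tilde\xi,\tilde\tau)\simeq_se_0\,\xi^n\chi(\xi,\tau). \label{chi}
\end{equation}

\section{Classification of the transformations}

We now prove the theorem. Relation (\ref{chi}) will determine $\tilde\phi$ up to functions that are polynomial in $x$. This allows an exact comparison of $P$ and $\tilde P$, which determines $\tilde\sigma$.

\subsection{Consequences of the invariant}

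For $s=1$ the part of $\chi$ of highest weight is
\[
-\tfrac14m_k\,\xi^{p+2}\prod_i\big(\tau-(\phi+\lambda_i)\xi\big)^{k_i}.
\]
It has degree $N+2$, and so does that of $\tilde\chi$. Hence $n=0$ in (\ref{chi}). By unique factorization, $\tilde\xi$ is proportional either to $\xi$, or to $\tau-(\phi+\lambda_i)\xi$ with $k_i=p+2$. Since $\tilde D\tilde t=0$, these alternatives are $\tilde t_x=0$ and $\tilde t_t=(\phi+\lambda_i)\tilde t_x$. If two BTs correspond to the same root, then the inverse of one followed by the other falls under the first alternative. So (ii) follows from (i).

From now on $\tilde t_x=0$. Define functions $a,T,c,r,h$ by
\[
a=\tilde x_x,\qquad T=\tilde t_t,\qquad c=\frac{\tilde x_t}a,\qquad r=\frac aT,\qquad \tilde\phi=r(\phi+h-c).
\]
Then $T_x=0$, $\tilde D=a^{-1}D$ and $\tilde D_t=T^{-1}(D_t-cD)$. The vector fields $V(\lambda)=D_t-(\lambda+\phi)D$ satisfy
\begin{equation}
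\tilde V(\tilde\lambda)=T^{-1}V(\lambda),\qquad \tilde\lambda=r(\lambda-h). \label{pencil}
\end{equation}
Likewise $\tilde\tau/\tilde\xi-\tilde\phi=\tilde\lambda$ in symbols. So (\ref{chi}) reads
\begin{equation}
\tilde\sigma(\tilde\lambda)-\frac{m(\tilde\lambda)}{4a^2}\,\xi^2\;\simeq_s\;e\left(\sigma(\lambda)-\tfrac14m(\lambda)\xi^2\right), \label{key}
\end{equation}
with $e\in E^\times$ independent of $s$. Taking $s=1$ gives
\begin{equation}
e=r^ka^{-2},\qquad m\big(r(\lambda-h)\big)=r^km(\lambda). \label{mm}
\end{equation}
Thus $\lambda\mapsto r(\lambda-h)$ permutes the roots of $m$.

If $m$ has at least two distinct roots, it follows that $r$ and $h$ are constants. Then $a=rT$ has $a_x=0$.

If $p\ge1$, take $s=1+2/p$, so that $\lambda^N$ and $\lambda^k\xi^2$ have the same weight. The coefficient of $\lambda^N$ in (\ref{key}) gives $e=r^N$, that is,
\begin{equation}
r^pa^2=1. \label{ra}
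\end{equation}
Hence $a^{p+2}=T^p$, and $a_x=r_x=0$. If $m$ has a root, then (\ref{mm}) also gives $h_x=0$.

If $m$ has no root, then $p=N\ge3$, because the system is not exceptional. The weight of $\lambda^{N-1}$ is below the highest weight by $2/N<1$, so its coefficient in (\ref{key}) can also be compared. This gives $-Nh-2\tilde\phi/r=-2\phi$, or $h=2c/(N+2)$.

Whenever $a_x=0$ we have $c_x=a_t/a$, and so $c_{xx}=0$. We have therefore shown that
\begin{equation}
\begin{gathered}
a_x=r_x=c_{xx}=h_{xx}=0,\qquad h_x=0\ \text{ if }k\ge1,\\
r,h\text{ are constants if $p=0$ or if $m$ has two distinct roots},
\end{gathered}\label{hyp}
\end{equation}
in every nonexceptional case but one. The remaining case, $m=m_N(\lambda-\lambda_0)^N$ with $N\ge3$, is treated in section 5.3.

\subsection{Comparison of the scalar operators}

Assume (\ref{hyp}). If $D^jf=0$ for some $j$, then $D^j\omega_f=0$, so $\omega_f$ vanishes in $W$. This applies to $\tilde x,\tilde t,r,h$ and $c$. By (\ref{om}),
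\[
\tilde\omega_{\tilde\phi}=r\,\omega_\phi\qquad\text{in }W .
\]
Since $E[\tilde D]=E[D]$, the elimination of section 4.1 for the new solution also takes place over $\cD_F$. So $\tilde\omega_{\tilde\phi}$ has annihilator $\cD_F\tilde P$. Hence $\tilde Pr$ and $P$ generate the same left ideal, and differ by a left factor in $F^\times$.

Let $\Lambda_h$ be $\Lambda$ with $\phi$ replaced by $\phi+h$. Using $c_x=a_t/a$ we find
\[
a^3\tilde\Lambda a^{-3}=r\Lambda_h,\qquad a^3\tilde J_j=(a^2\tilde\sigma_j)_x+2a^2\tilde\sigma_jD-\tfrac12m_jD^3 .
\]
Thus, for some $\kappa\in F^\times$,
\begin{equation}
\sum_{j=0}^N(r\Lambda_h)^j\left((a^2\tilde\sigma_j)_x+2a^2\tilde\sigma_jD-\tfrac12m_jD^3\right)r=\kappa\sum_{j=0}^N\Lambda^jJ_j . \label{exact}
\end{equation}
The coefficient of $D_t^N$ gives
\[
\kappa=r^{N+1}\big(4\sigma_Na^2-m_ND^2\big)\big(4\sigma_N-m_ND^2\big)^{-1}.
\]
If $p\ge1$, then $\kappa=r^{k+1}$ by (\ref{ra}), and we put $\gamma=0$. If $p=0$ we put $\gamma=\sigma_N(a^2-1)/m_N$. In both cases
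\[
\kappa=r^{k+1}\big(1-4\gamma D^{-2}+\cdots\big),\qquad \gamma_x=0 .
\]

We order the terms of (\ref{exact}) by their weight for $s=1$, so that $\Lambda$ has order zero. In the difference of the two sides, the terms containing $m$ are
\begin{equation}
-\tfrac12\big[\,m(r\Lambda_h)\,r-\kappa\,m(\Lambda)\,\big]D^3 . \label{mpart}
\end{equation}
The other terms have order at most $1$, and their symbol of order $1$ is
\begin{equation}
2\xi\big[\,ra^2\tilde\sigma(\tilde\lambda)-r^{k+1}\sigma(\lambda)\,\big]. \label{spart}
\end{equation}

Suppose first that $p\ge1$ and $m$ has exactly one root $\lambda_0$. Since $h_x=0$ we have $\Lambda_h=\Lambda-h$, and (\ref{mm}) gives $r\Lambda_h-\lambda_0=r(\Lambda-\lambda_0)$. Using $[\Lambda,r]=r_tD^{-1}$, the bracket in (\ref{mpart}) has order at most $-1$, with symbol
\[
\tfrac12k(k+1)\,m_k\,r^kr_t\,(\lambda-\lambda_0)^{k-1}\xi^{-1}.
\]
Nothing can cancel the resulting term of order $2$. Hence $r_t=0$, and $h$ is constant too. Together with (\ref{hyp}), this shows that $r$ and $h$ are constants whenever $k\ge1$.

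It follows that $m(r\Lambda_h)=r^km(\Lambda)$. This is also trivially true for $k=0$. So in all cases the bracket in (\ref{mpart}) equals $(r^{k+1}-\kappa)m(\Lambda)$. Adding (\ref{spart}) and taking the terms of order $1$, we obtain
\begin{equation}
\hat\sigma(\lambda):=r^{-k}a^2\,\tilde\sigma\big(r(\lambda-h)\big)=\sigma(\lambda)+\gamma\,m(\lambda). \label{hat}
\end{equation}

It remains to use the nonlinear equation for the new solution. By (\ref{pencil}), the derivative $T\tilde V(\tilde\lambda)$ at fixed $\tilde\lambda$ equals $V(\lambda)+\eta\,\partial_\lambda$ in the variables $x,t,\lambda$, where
\[
\eta=h_t-(\lambda+\phi)h_x-\frac{r_t}r(\lambda-h).
\]
Using (\ref{mm}), $c_x=a_t/a$ and $kr_t=0$, equation (\ref{sys}) for $\tilde\sigma$ becomes
\begin{equation}
\big(V(\lambda)+\eta\,\partial_\lambda\big)\hat\sigma=2(\phi_x+h_x)\hat\sigma-\tfrac12m\phi_{xxx}. \label{nl}
\end{equation}
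We subtract (\ref{sys}) from this and use (\ref{hat}).

If $k\ge1$, then $\eta=h_x=0$, and we are left with $\gamma_t=2\phi_x\gamma$. Differentiation in $x$ gives $\phi_{xx}\gamma=0$, so $\gamma=0$.

If $k=0$, then $\gamma=0$, and we are left with $\eta\,\sigma_\lambda=2h_x\sigma$. The coefficients $\sigma_0,\dots,\sigma_{N-1}$ are independent variables, so $\sigma$ has $N\ge3$ simple roots over $\overline E$. The polynomial $\eta$ has degree at most one and vanishes at each of them. Hence $\eta=0$ and $h_x=0$, which give $r_t=h_t=0$.

In both cases $r,h$ are constants and $\hat\sigma=\sigma$. We compare the highest coefficients of this identity. With normalization (\ref{n1}), those of $\lambda^N$ and $\lambda^{N-1}$ give $r^pa^2=1$ and $2c=(N+2)h$. With (\ref{n0}), that of $\lambda^{N-1}$ gives $a^2=r$. So $a$ and $T=a/r$ are constants, and the BT has the form (\ref{pt}). This proves (i), apart from the postponed case.

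\subsection{A multiple pole of CH type}

Let $\sigma_N=1$ and $m=m_N(\lambda-\lambda_0)^N$ with $N\ge3$. A shift of $\lambda$ and a Galilean transformation make $\lambda_0=0$, without affecting $r$. We reduce this case to one already treated by a reciprocal transformation, of the kind studied in \cite{CLZ}.

Put $w=\sqrt{\sigma_0}$ and $g=\sigma_1/(2\sigma_0)$. The first two equations of (\ref{sys}) are $V(0)w=\phi_xw$ and $V(0)g=w_x/w$. They say that
\begin{equation}
dy=w(dx+\phi\,dt),\qquad dz=g\,dy+w\,dt \label{rec}
\end{equation}
are closed. In the coordinates $z,y$ we have $\partial_z=w^{-1}V(0)$ and $\partial_y=w^{-1}D-g\partial_z$.

Let $\psi'=w^{1/2}\psi$ and $\mu=1/\lambda$. From (\ref{lax}) we get $\psi'_z=\lambda w^{-1/2}\psi_x$, and then
\begin{equation}
\psi'_{zz}=\frac{\lambda^2U-\frac12\lambda\phi_{xx}}{\sigma_0}\,\psi',\qquad
\psi'_y=(\mu-g)\psi'_z+\tfrac12g_z\psi' . \label{lax2}
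\end{equation}
By (\ref{n1}), the potential in (\ref{lax2}) is $\sigma'(\mu)/(m_N\mu^2)$, where
\[
\sigma'(\mu)=\sigma_0^{-1}\left(1-2\phi\mu+\sigma_{N-2}\mu^2+\dots+\sigma_1\mu^{N-1}+\sigma_0\mu^N\right).
\]
So $\sigma'$ and $\phi'=-g$ satisfy (\ref{sys}), (\ref{n1}) in the variables $z,y$, with $m'=m_N\mu^2$.

The change of dependent variables is invertible. Applied to any generic solution of the primed system, formulas (\ref{rec}) give closed forms that define $t$ and $x$, and (\ref{lax2}) gives back (\ref{lax}). The normalization (\ref{n1}) is restored by the identity $\sigma_0\phi'_{zz}=-\phi_{xx}$, which follows from the closedness of (\ref{rec}). The two systems thus determine each other up to quadratures, and every BT of the first induces a BT of the second.

The primed system has $p'=N-2\ge1$. Its only root has multiplicity $2\ne p'+2$. By sections 5.1 and 5.2 the induced BT is a point transformation. It acts on the spectral parameter by $\tilde\mu=r'\mu$ with $r'$ constant.

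Now
\[
V'(\mu)=\partial_y-(\mu+\phi')\partial_z=-\frac{\mu}{w}\,V(1/\mu).
\]
Comparing (\ref{pencil}) for the two systems gives $r(\lambda-h)=\lambda/r'$. So $r$ and $h$ are constants, and $a_x=0$. Thus (\ref{hyp}) holds and section 5.2 applies. The proof of the theorem is complete.

We note that alternative (ii) does occur. For $N=4$ and $m=\lambda^3$, formulas (\ref{rec}) and (\ref{lax2}) map the system to itself.

\section{Conclusion}

We have determined which members of the family (\ref{sys}) are accessible to the Gardner method in its original form. All of them have commuting generating symmetries, given by the same function $1/(v_\alpha^{(1)}-v_\alpha^{(2)})$ as for KdV. Only for five can this symmetry come from a superposition of BTs. In particular, a Lax pair, a bi-Hamiltonian structure and an infinite hierarchy of symmetries do not together imply the existence of a BT other than point transformations. Ito's system is a counterexample.

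There is a heuristic reason for this, which played no part in the proof. Energy dependent Schr\"odinger hierarchies are associated with singular strata of the Grassmannian \cite{KMM}. One expects a Darboux transformation to move a solution off its stratum, and a change of only two independent variables to be insufficient to bring it back.

The theorem concerns transformations of finite rank defined on generic solutions. It does not exclude transformations of special solutions, such as those with $w=0$ in (\ref{ito}). We have not treated the higher flows of the hierarchies, or the normalizations of Harry Dym type. The invariant of section 4 is not tied to the Schr\"odinger operator, and it would be natural to try it on these and on Lax operators of higher order. Another question is whether (\ref{gs}) arises from an explicit superposition principle for transformations of infinite rank.

\end{document}
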